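\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,left=3.2cm,right=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gum}{\textnormal{Gum}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\convw}{\rightsquigarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

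\title[A short proof of a Gumbel limit for sup-norm estimators]{Why does only the measure of the extremal set matter? A short proof of a Gumbel limit for sup-norm estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tests for relevant changes in the model $X_{i,n}=\mu(i/n)+\eps_i$ can be based on an estimate of the largest deviation of the trend $\mu$ from a benchmark. B\"ucher, Dette and Heinrichs found that, after standardization, this estimate has a Gumbel limit governed by the Lebesgue measure of the set where the largest deviation is attained, and tends to $-\infty$ if that measure is zero. We give a short proof which obtains the three cases of their theorem from one formula. It rests on a lower bound for Gaussian exceedance probabilities that is linear in the measure of the index set, whatever its shape. The only non-elementary input is the approximation of the partial sums of the errors by a Brownian motion; no result from extreme value theory is quoted. The argument covers arbitrary extremal sets and shows that the concavity assumption of the original theorem can be dropped.
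\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

When the mean of a time series drifts slowly, one often wants to know whether the drift is large enough to matter. Tests for this question have been built on excess masses \citep{DW19}, on sup-norm estimators \citep{BDH} and on multiscale statistics \citep{BD25}. In the sup-norm approach a trend $\mu$ is compared with a benchmark $g(\mu)$ through the hypotheses
\[
H_0:\ d_\infty=\sup_{t\in[x_0,x_1]}|\mu(t)-g(\mu)|\le\Delta
\qquad\text{vs.}\qquad H_1:\ d_\infty>\Delta .
\]
Critical values come from the main result of \citet[Theorem~3.1]{BDH}. It describes the limit of a kernel estimator $\hat d_{\infty,n}$ of $d_\infty$ in terms of the Lebesgue measure of the set $\Ec$ on which the supremum is attained. We abbreviate that paper by BDH and always refer to its arXiv version of February 2020.

The proof in BDH begins with a Gaussian approximation and with a Gumbel limit on finite unions of intervals. The latter is obtained by the arguments of \citet{Pro16} from Theorem~14.1 of \citet{Pit96}. Three cases are then distinguished, of which $d_\infty=0$ is immediate. If $d_\infty>0$ and $\Ec$ has positive measure, the maximum over $\Ec$ is analysed first, and the surroundings of its endpoints are shown to be negligible by a comparison with independent copies (Propositions~A.5 and~A.6 there). If $\Ec$ is a null set, a second limit theorem with another standardization is needed, together with a blowing up property of shrinking neighbourhoods of $\Ec$ (Theorem~4.2 and Proposition~A.8 there).

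The closest later work that we know of is \citet{Hei26}, who allows a time-varying long-run variance and hypotheses on $\mu'$. That theory assumes that the extremal set is a finite union of intervals and points, with growth conditions at its boundary. For Gaussian maxima themselves, the Gumbel limit on intervals is classical \citep[Chapter~8]{LLR83}, and it extends to dilations of Jordan measurable sets \citep[see, e.g.,][]{Soj16}. Tail asymptotics on fixed irregular sets were derived by \citet{AW11} for fields with $C^3$ paths, using second moments of the number of local maxima.

In this paper we prove the theorem of BDH without looking at the shape of $\Ec$. The times at which a path is above a level, and never exceeds it again from $q$ time units later on, form a set of diameter at most $q$. Integrating over an index set turns this observation into a lower bound for the exceedance probability that is proportional to the measure of the set. By Fatou's lemma the constant agrees with that of Rice's upper bound for intervals. The Gumbel limit follows because the Gaussian process in question has a finite range of dependence. Thus we need no distinction of cases, no study of the boundary of $\Ec$ and no second limit theorem. Piterbarg's theorem is not used either, nor are the tools behind it, such as Pickands' lemma, double sums and Gaussian comparison inequalities.

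The individual devices have well-known origins. The reduction to a Gaussian moving average follows \citet{BR73} and, for time series, \citet{WZ07}. The near-extremal sets are taken from BDH. The upper bound is due to \citet{Ric45}, and blocking under a finite range of dependence goes back to \citet{Wat54}. Counting last exceedances is the method of \citet{OB87} for sequences and of \citet{Alb90} and \citet{AC10} for processes sampled on a grid; the first passage bounds of \citet{Ryc90} are closely related. Our contribution is to integrate the last exceedance event over the extremal set and to show that this makes the rest of the machinery unnecessary.

Section~\ref{sec2} introduces the estimator and the assumptions, and Section~\ref{sec3} states the theorem. Section~\ref{sec4} records what the same argument gives for the second standardization of BDH. The proofs are in the appendix. We write $\lambda$ for Lebesgue measure, $\convw$ for weak convergence and $y_+=\max\{y,0\}$. Unless specified, limits refer to $n\to\infty$.

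\section{The maximal deviation and mathematical preliminaries}\label{sec2}

The observations are
\[
X_{i,n}=\mu(i/n)+\eps_i,\qquad i=1,\dots,n .
\]
Fix $0\le x_0<x_1\le1$ and a real number $g(\mu)$. Put $d=\mu-g(\mu)$ and $d_\infty=\sup_{t\in[x_0,x_1]}|d(t)|$, and define
\[
\Ec^\pm=\{t\in[x_0,x_1]:\pm d(t)=d_\infty\},\qquad \Ec=\Ec^+\cup\Ec^- .
\]
For a kernel $K$ and a bandwidth $b$, the local linear estimator $\hat\mu_b(t)$ is the component $\beta_0$ of the minimizer of
\begin{equation}\label{eq:ls}
(\beta_0,\beta_1)\mapsto\sum_{i=1}^n\big\{X_{i,n}-\beta_0-\beta_1(\tfrac in-t)\big\}^2K\big(\tfrac{i/n-t}{b}\big).
\end{equation}
Its bias corrected form \citep{SS77} is $\tilde\mu_{h_n}=2\hat\mu_{h_n/\sqrt2}-\hat\mu_{h_n}$. Given an estimator $\hat g_n$ of $g(\mu)$, let $I_n=[x_0\vee h_n,\,x_1\wedge(1-h_n)]$ and
\[
\hat d_{\infty,n}=\sup_{t\in I_n}|\tilde\mu_{h_n}(t)-\hat g_n|,\qquad
d_{\infty,n}=\sup_{t\in I_n}|d(t)| .
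\]
The following conditions are those of BDH, except that less is asked of the kernel and their concavity condition is omitted.

\begin{assumption}\label{as:K}
$K:\R\to\R$ is an even Lipschitz function with integral one that vanishes outside $[-1,1]$.
\end{assumption}

Dependence is measured as in \citet{Wu05}. Let $\eps_i=G(\dots,\eta_{i-1},\eta_i)$ with i.i.d.\ variables $\eta_j$ and a measurable map $G$. Replacing $\eta_0$ by an independent copy turns $\eps_i$ into a variable $\eps_i^*$, and we set $\delta_4(G,i)=(\ex|\eps_i-\eps_i^*|^4)^{1/4}$.

\begin{assumption}\label{as:eps}
The errors are of this form, with $\ex\eps_0=0$, $\ex\eps_0^4<\infty$ and $\delta_4(G,i)=\Oc(\chi^i)$ for some $\chi\in(0,1)$. Moreover, $\sigma^2=\sum_{i\in\Z}\ex[\eps_0\eps_i]>0$.
\end{assumption}

\begin{assumption}\label{as:mu}
$\mu''$ exists and is Lipschitz on $[0,1]$.
\end{assumption}

\begin{assumption}\label{as:g}
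$\sqrt{nh_n|\log h_n|}\,\{\hat g_n-g(\mu)\}=o_\pr(1)$.
\end{assumption}

\begin{remark}\label{rem:m2}
The definition of the estimator presupposes that \eqref{eq:ls} has a unique minimizer for $t\in I_n$ and large $n$. This forces $\int v^2K(v)\diff v>0$, even if $K$ takes negative values. Indeed, the coefficient of $\beta_1^2$ in \eqref{eq:ls} must be positive, and its integral with respect to $t$ over a subinterval of $I_n$ of length $1/n$ is $b^3\int v^2K(v)\diff v$.
\end{remark}

Apart from textbook probability, we rely on one published result.

\begin{theorem}[{\citealp[Corollary~2.1(ii)]{BLW14}}]\label{thm:blw}
Let $\eps_i=G(\dots,\eta_{i-1},\eta_i)$ be centered with finite fourth moment, and suppose that
$\sum_{i\ge m}\delta_4(G,i)=\Oc(m^{-1}(\log m)^{-\alpha})$ for some $\alpha>3/2$. Then a copy of $(\eps_i)_{i\in\Z}$ and a standard Brownian motion $B$ can be defined on one probability space in such a way that $\sum_{i=1}^n\eps_i-\sigma B(n)=o(n^{1/4})$ almost surely.
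\end{theorem}

\section{Weak convergence of the estimated maximal deviation}\label{sec3}

Let $K^*(v)=2\sqrt2K(\sqrt2v)-K(v)$ and $\Lambda_K=\|(K^*)'\|_2/\|K^*\|_2$, where $\|\cdot\|_2$ is the norm of $L^2(\R)$. Define
\[
a_n=\frac{\sqrt{nh_n}}{\sigma\|K^*\|_2},\qquad
\ell_n=\sqrt{2\log\frac{\Lambda_K\lambda(I_n)}{2\pi h_n}},\qquad
T_n=\ell_na_n(\hat d_{\infty,n}-d_{\infty,n})-\ell_n^2 ,
\]
and write $\Gum_a$ for the law with distribution function $x\mapsto\exp(-e^{-(x-a)})$.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:K}--\ref{as:g} hold, and let
\begin{equation}\label{eq:h}
h_n\to0,\qquad nh_n^7|\log h_n|\to0,\qquad |\log h_n|=\Oc(n^{1/2}h_n).
\end{equation}
Then, for every $x\in\R$,
\begin{equation}\label{eq:main}
\pr(T_n\le x)\to\exp\Big(-\frac{\lambda(\Ec^+)+\lambda(\Ec^-)}{x_1-x_0}\,e^{-x}\Big).
\end{equation}
In particular:
\begin{enumerate}
\item if $\lambda(\Ec)>0$ and $d_\infty>0$, then $T_n\convw\Gum_{\log\{\lambda(\Ec)/(x_1-x_0)\}}$;
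\item if $d_\infty=0$, then $T_n\convw\Gum_{\log2}$;
\item if $\lambda(\Ec)=0$, then $T_n\to-\infty$ in probability.
\end{enumerate}
\end{theorem}

The three cases are read off from \eqref{eq:main}, since $\Ec^+$ and $\Ec^-$ are disjoint if $d_\infty>0$ and both equal $[x_0,x_1]$ if $d_\infty=0$.

\begin{remark}\label{rem:compare}
(i) Theorem~\ref{thm:main} contains Theorem~3.1 of BDH. There the kernel is twice differentiable, the last condition in \eqref{eq:h} is strengthened to $|\log h_n|\log^4n=\Oc(n^{1/2}h_n)$, and in part (3) the function $d$ is required to be concave near $\Ec^+$ and convex near $\Ec^-$.

(ii) The sharp rate in Theorem~\ref{thm:blw} serves only to remove the factor $\log^4n$. Under the bandwidth condition of BDH, our proof works equally well with the coupling error $o_\pr(n^{1/4}\log^2n)$ used in their paper.

(iii) Every nonempty compact set $C\subset[x_0,x_1]$ is an extremal set: take $g=0$ and $\mu=1-f$, where $f$ is smooth, has values in $[0,1]$ and vanishes exactly on $C$. Part (1), also as stated in BDH, therefore includes Cantor sets of positive measure, although the argument given there treats $\Ec$ as a finite union of intervals. Part (3) includes extremal points at $x_0$ or $x_1$ with $\mu'\neq0$. Neither situation needs separate attention below.
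\end{remark}

\section{A standardization based on near-extremal points}\label{sec4}

Under \eqref{eq:h} there are positive numbers $\rho_n$ with
\begin{equation}\label{eq:rho}
\rho_n\to0,\qquad \rho_n^2nh_n/|\log h_n|\to\infty .
\end{equation}
For any such sequence, consider the sets
\begin{equation}\label{eq:En}
\Ec_n^\pm=\{t\in I_n:d_{\infty,n}\mp d(t)\le\rho_n\},\qquad\Ec_n=\Ec_n^+\cup\Ec_n^- .
\end{equation}
Define $\ell_n^*$ and $T_n^*$ like $\ell_n$ and $T_n$, with $\lambda(\Ec_n)$ in place of $\lambda(I_n)$. This standardization underlies the refined test of BDH, and its Gumbel approximation (compare their Theorem~4.2) is a by-product of our proof.

\begin{corollary}\label{cor}
Let the assumptions of Theorem~\ref{thm:main} and \eqref{eq:rho} hold.
\begin{enumerate}
\item If $\lambda(\Ec)>0$, then $T_n^*\convw\Gum_0$ for $d_\infty>0$ and $T_n^*\convw\Gum_{\log2}$ for $d_\infty=0$.
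\item If $\lambda(\Ec)=0$, $\lambda(\Ec_n)/h_n\to\infty$ and $\Ec_n$ consists of a bounded number of intervals, then $\liminf_{n\to\infty}\pr(T_n^*\le x)\ge\exp(-e^{-x})$ for all $x\in\R$.
\end{enumerate}
\end{corollary}

\appendix
\section{Proofs}

\subsection{Preliminaries}\label{sec:prel}

Let $W$ be a two-sided standard Brownian motion, put $k=K^*/\|K^*\|_2$ and define
\begin{equation}\label{eq:Y}
Y(s)=\int k(v-s)\diff W(v)=-\int k'(v)W(s+v)\diff v,\qquad s\in\R .
\end{equation}
This is a centered stationary Gaussian process with continuous paths, unit variance and covariance function $r(s)=\int k(v)k(v-s)\diff v$. We need three facts about it.

\begin{enumerate}
\item[(Y1)] The restrictions of $Y$ to intervals at mutual distance at least $2$ are independent, since $k$ vanishes outside $[-1,1]$.

\item[(Y2)] The function $r$ is continuous, and $|r(s)|<1$ for $s\ne0$. Indeed, equality in the Cauchy--Schwarz inequality would make $|k|$ periodic.

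\item[(Y3)] The paths of $Y$ are locally absolutely continuous. For each fixed $s$ the derivative $Y'(s)$ exists almost surely, has law $N(0,\Lambda_K^2)$ and is independent of $Y(s)$. Moreover, $r'(0)=0$.
\end{enumerate}

To check (Y3), note that by the stochastic Fubini theorem $Y$ is a primitive of (a measurable version of) the process $s\mapsto-\int k'(v-s)\diff W(v)$. Hence $Y'(s)$ exists and equals this integral almost surely for almost every $s$, and so for every $s$ by stationarity. Independence follows from $\int kk'=0$, and $r'(0)=0$ from $2\{1-r(s)\}=\ex[\{Y(s)-Y(0)\}^2]\le\Lambda_K^2s^2$.

To treat both signs at once, we work with pairs $A=(A^+,A^-)$ of compact subsets of $\R$. Set operations act on both components. With $\sup\emptyset=-\infty$, put
\[
M(A)=\max\Big\{\sup_{s\in A^+}Y(s),\ \sup_{s\in A^-}\{-Y(s)\}\Big\},\qquad
|A|=\lambda(A^+)+\lambda(A^-),
\]
and let $A^{(L)}=A+[-L,L]$. Finally, with $\varphi$ the standard normal density, define
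\[
\nu(u)=\varphi(u)\,\ex[Y'(0)_+]=\frac{\Lambda_K}{2\pi}e^{-u^2/2},\qquad c=\frac{\sqrt{2\pi}}{\Lambda_K}.
\]

\begin{proposition}\label{prop:local}
Fix $L>0$.
\begin{enumerate}
\item[(i)] For all $u>0$, we have $\pr(\max_{[0,L]}Y>u)\le(L+c/u)\,\nu(u)$.
\item[(ii)] As $u\to\infty$, we have $\pr(M(A)>u)\ge\{1-o(1)\}\,|A|\,\nu(u)$ for all pairs $A$ contained in an interval of length $L$, where the term $o(1)$ does not depend on $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $w>0$. If $Y(0)\le u$ and $\max_{[0,L]}Y>u+w$, the path climbs through $(u,u+w)$, so that
\[
\int_0^LY'(s)_+\,\id\{u<Y(s)<u+w\}\diff s\ge w .
\]
By (Y3) the integral has expectation at most $Lw\,\nu(u)$. By Markov's inequality the event therefore has probability at most $L\nu(u)$. Now let $w\downarrow0$ and add $\pr(Y(0)>u)\le\varphi(u)/u=c\,\nu(u)/u$.

(ii) Put $q=u^{-2}$, with $u$ so large that $q<L$. Let $D_t$ be the event that $|Y(t+s)|\le u$ for all $s\in[q,L]$, and consider the disjoint random sets
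\[
H^\pm=\{t\in A^\pm:\ \pm Y(t)>u\text{ and }D_t\text{ occurs}\}.
\]
If $t<t'$ belong to $H^+\cup H^-$, then $t'-t\le L$ and $|Y(t')|>u$, so $D_t$ forces $t'-t<q$. Both sets are empty unless $M(A)>u$. Hence
\[
\lambda(H^+)+\lambda(H^-)\le q\,\id\{M(A)>u\}.
\]
Taking expectations and using stationarity and symmetry, we obtain
\begin{equation}\label{eq:key}
\pr(M(A)>u)\ge|A|\cdot\frac{\pr(Y(0)>u,\,D_0)}{q}.
\end{equation}

The last factor no longer involves $A$. To estimate it, let $R(s)=Y(s)-r(s)Y(0)$. The process $R$ is independent of $Y(0)$, with $R(0)=0$ and, by (Y3), $R'(0)=Y'(0)$ almost surely. Conditioning on $Y(0)=u+qz$ gives
\[
\frac{\pr(Y(0)>u,\,D_0)}{q\,\varphi(u)}
=\ex\int_0^\infty\frac{\varphi(u+qz)}{\varphi(u)}\,
\id\Big\{\max_{s\in[q,L]}|(u+qz)r(s)+R(s)|\le u\Big\}\diff z .
\]
Fix a path of $R$ and a number $z$ with $0<z<-R'(0)$. We claim that the integrand tends to one as $u\to\infty$. The ratio of densities does, because $qu\to0$. Choose $\gamma\in(0,L)$ such that $r(s)\ge0$ and $R(s)\le-zs$ on $[0,\gamma]$. For $s\in[q,\gamma]$ we then have
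\[
R(s)\le(u+qz)r(s)+R(s)\le u+qz-zs\le u,
\]
while $\max_{[\gamma,L]}|r|<1$ by (Y2). Since $R$ is bounded on $[0,L]$, the indicator equals one for all large $u$, as claimed. Fatou's lemma now yields
\[
\liminf_{u\to\infty}\frac{\pr(Y(0)>u,\,D_0)}{q\,\varphi(u)}\ge\ex[\{-R'(0)\}_+]=\ex[Y'(0)_+],
\]
and (ii) follows from \eqref{eq:key}.
\end{proof}

\begin{proposition}\label{prop:gumbel}
Let $u_n\to\infty$ and $\tau\in[0,\infty)$, and let $A_n$ be pairs of compact sets with
\begin{equation}\label{eq:vol}
\nu(u_n)\,|A_n^{(L)}|\to\tau\qquad\text{for every }L\ge0 .
\end{equation}
Then $\pr(M(A_n)\le u_n)\to e^{-\tau}$.
\end{proposition}

\begin{proof}
Fix $L>2$. Split each cell $[jL,(j+1)L]$, $j\in\Z$, into the block $Q_j=[jL,(j+1)L-2]$ and a gap of length $2$. Let $N_n$ be the number of cells meeting $A_n^+$ plus the number of cells meeting $A_n^-$. Then $|A_n|\le LN_n\le|A_n^{(L)}|$, so that $N_n\nu(u_n)\to\tau/L$.

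Put $p_{n,j}=\pr(M(A_n\cap Q_j)>u_n)$, and note that $\sum_j|A_n\cap Q_j|\ge|A_n|-2N_n$. Proposition~\ref{prop:local} gives $\max_jp_{n,j}\to0$ and
\[
\{1-o(1)\}\,(|A_n|-2N_n)\,\nu(u_n)\le\sum_jp_{n,j}\le N_n(L-2+c/u_n)\,\nu(u_n).
\]
Both bounds tend to $\tau(1-2/L)$. By (Y1),
\[
\pr\big(M(A_n\cap Q_j)\le u_n\text{ for all }j\big)=\prod_j(1-p_{n,j})\to e^{-\tau(1-2/L)} .
\]
By Proposition~\ref{prop:local}(i), applied to the gaps, this probability differs from $\pr(M(A_n)\le u_n)$ by at most $N_n(2+c/u_n)\nu(u_n)$, which tends to $2\tau/L$. It remains to let $L\to\infty$.
\end{proof}

\subsection{Proofs for Section \ref{sec3}}

From now on we write $h=h_n$. We first express the estimator in terms of $Y$. Take the errors and the Brownian motion $B$ from Theorem~\ref{thm:blw}, extend $B$ to a two-sided Brownian motion, and use $W(s)=B(nhs)/\sqrt{nh}$ in \eqref{eq:Y}. The process $Y$ then depends on $n$, but its law does not.

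\begin{proposition}\label{prop:approx}
Under Assumptions \ref{as:K}--\ref{as:mu} and \eqref{eq:h},
\[
\sup_{t\in I_n}\big|a_n\{\tilde\mu_h(t)-\mu(t)\}-Y(t/h)\big|=o_\pr(1/\ell_n).
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:blw}, and since $\sup_{0\le s\le n}|B(s)-B(\lfloor s\rfloor)|=\Oc_\pr(\sqrt{\log n})$,
\[
S(t):=\frac1n\sum_{1\le i\le nt}X_{i,n}=\int_0^t\mu(s)\diff s+\frac\sigma nB(nt)+o_\pr(n^{-3/4})
\]
uniformly in $t\in[0,1]$. All estimates below are uniform in $t\in I_n$. Let $b\in\{h,h/\sqrt2\}$ and $v_i=(i/n-t)/b$, and let $f$ be a fixed Lipschitz function vanishing outside $[-1,1]$. From $f(v_i)=-\int f'(v)\id\{v_i\le v\}\diff v$ and integration by parts we get
\begin{equation}\label{eq:parts}
\begin{split}
&\frac1{nb}\sum_{i=1}^nf(v_i)X_{i,n}=-\frac1b\int_{-1}^1f'(v)S(t+bv)\diff v\\
&\quad=\int_{-1}^1f(v)\mu(t+bv)\diff v-\frac\sigma{nb}\int_{-1}^1f'(v)B(nt+nbv)\diff v+o_\pr\Big(\frac1{n^{3/4}h}\Big).
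\end{split}
\end{equation}
In particular the left-hand side is $\Oc_\pr(1)$, because $\sup_{[0,n]}|B|=\Oc_\pr(n^{1/2})$ and $n^{1/2}h\to\infty$.

The normal equations of \eqref{eq:ls} give $\hat\mu_b(t)=(m_2Z_0-m_1Z_1)/(m_0m_2-m_1^2)$, where
\[
Z_j=\frac1{nb}\sum_{i=1}^nv_i^jK(v_i)X_{i,n}=\Oc_\pr(1),\qquad
m_j=\frac1{nb}\sum_{i=1}^nv_i^jK(v_i).
\]
The Riemann sums $m_0,m_1,m_2$ are within $\Oc(1/(nh))$ of $1$, $0$ and $\int v^2K(v)\diff v$, respectively, and the last number is positive by Remark~\ref{rem:m2}. Thus $\hat\mu_b(t)=Z_0+\Oc_\pr(1/(nh))$. Up to an error of this order, $\tilde\mu_h(t)$ is therefore the expression \eqref{eq:parts} with $f=K^*$ and $b=h$.

The kernel $K^*$ has integral one, and its first and second moments vanish. By Taylor's formula, the first term in the last line of \eqref{eq:parts} is then $\mu(t)+\Oc(h^3)$. The second term, including its sign, equals $Y(t/h)/a_n$ by \eqref{eq:Y}. Altogether,
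\[
a_n\{\tilde\mu_h(t)-\mu(t)\}=Y(t/h)+\Oc\big((nh^7)^{1/2}\big)+o_\pr\big((n^{1/2}h)^{-1/2}\big).
\]
The assertion follows from \eqref{eq:h}, since $\ell_n^2\sim2|\log h|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Assumption~\ref{as:g}, replacing $\hat g_n$ by $g(\mu)$ changes $a_n\hat d_{\infty,n}$ by $o_\pr(1/\ell_n)$. After this replacement the statistic is a function of the errors, so we may work on the probability space of Proposition~\ref{prop:approx}. There $a_n(\hat d_{\infty,n}-d_{\infty,n})=V_n+o_\pr(1/\ell_n)$, where
\begin{align*}
V_n&=\sup_{t\in I_n}|a_nd(t)+Y(t/h)|-a_nd_{\infty,n}\\
&=\max_\pm\ \sup_{t\in I_n}\big[\pm Y(t/h)-a_n\{d_{\infty,n}\mp d(t)\}\big].
\end{align*}
Take $\rho_n$ and $\Ec_n^\pm$ as in \eqref{eq:rho} and \eqref{eq:En}, and define the pairs
\[
A_n=h^{-1}(\Ec^+\cap I_n,\ \Ec^-\cap I_n),\qquad C_n=h^{-1}(\Ec_n^+,\ \Ec_n^-).
\]
The term $d_{\infty,n}\mp d(t)$ is nonnegative on $I_n$, vanishes on $\Ec^\pm\cap I_n$ and exceeds $\rho_n$ on $I_n\setminus\Ec_n^\pm$. Hence $A_n\subset C_n$, and
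\begin{equation}\label{eq:sandwich}
M(A_n)\le V_n\le\max\{M(C_n),0\}
\end{equation}
unless $\max_{[0,1/h]}|Y|>a_n\rho_n$. By Proposition~\ref{prop:local}(i) this exception has probability $\Oc(h^{-1}e^{-a_n^2\rho_n^2/2})$, which tends to zero by \eqref{eq:rho}.

Now fix $L\ge0$. Since $d$ is continuous, $d_{\infty,n}\to d_\infty$ and $\rho_n\to0$, a point that belongs to $\Ec_n^\pm+[-Lh,Lh]$ for infinitely many $n$ lies in $\Ec^\pm$. These sets are uniformly bounded, so by the reverse Fatou lemma the upper limit of their measures is at most $\lambda(\Ec^\pm)$. On the other hand, $\lambda(\Ec^\pm\cap I_n)\ge\lambda(\Ec^\pm)-2h$. Therefore
\begin{equation}\label{eq:measure}
\lim_{n\to\infty}h\,|A_n^{(L)}|=\lim_{n\to\infty}h\,|C_n^{(L)}|=\lambda(\Ec^+)+\lambda(\Ec^-).
\end{equation}

For $x\in\R$ put $u_n=\ell_n+x/\ell_n$. The definition of $\ell_n$ gives
\[
\frac{\nu(u_n)}h=\frac{e^{-x-x^2/(2\ell_n^2)}}{\lambda(I_n)}\to\frac{e^{-x}}{x_1-x_0}.
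\]
By \eqref{eq:measure}, both $A_n$ and $C_n$ satisfy \eqref{eq:vol} with $\tau=e^{-x}\{\lambda(\Ec^+)+\lambda(\Ec^-)\}/(x_1-x_0)$. As $u_n>0$ for large $n$, Proposition~\ref{prop:gumbel} and \eqref{eq:sandwich} show that
\[
\pr(\ell_nV_n-\ell_n^2\le x)=\pr(V_n\le u_n)\to e^{-\tau}.
\]
The limit is continuous in $x$ and $T_n=\ell_nV_n-\ell_n^2+o_\pr(1)$, which proves \eqref{eq:main}.
\end{proof}

\subsection{Proofs for Section \ref{sec4}}

\begin{proof}[Proof of Corollary \ref{cor}]
If $d_\infty=0$, then $\Ec_n=I_n$ and $T_n^*=T_n$. So let $d_\infty>0$, and keep the notation of the preceding proof. In both parts $\ell_n^*\to\infty$ and $\ell_n^*\le\ell_n$, whence $T_n^*=\ell_n^*V_n-(\ell_n^*)^2+o_\pr(1)$. For large $n$ the sets $\Ec_n^+$ and $\Ec_n^-$ are disjoint, so $|C_n|=\lambda(\Ec_n)/h$. The level $u_n=\ell_n^*+x/\ell_n^*$ therefore satisfies $\nu(u_n)|C_n|\to e^{-x}$.

In part (1), it follows from \eqref{eq:measure} that $A_n$ and $C_n$ satisfy \eqref{eq:vol} with $\tau=e^{-x}$. In part (2) this remains true for $C_n$, because $|C_n^{(L)}|-|C_n|$ is bounded in $n$. Proposition~\ref{prop:gumbel} and \eqref{eq:sandwich} give both assertions; for (2) only the upper bound in \eqref{eq:sandwich} is used.
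\end{proof}

\end{document}
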